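\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{{\rm e}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{assumption}{\textbf{Assumption}}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\title{The localization transition of the Metropolis algorithm:\\
critical dimension and exact spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

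\begin{document}

\maketitle
\tableofcontents
\vspace{10pt}

\begin{abstract}
The spectral gap of the random walk Metropolis algorithm on $\R^d$ is at most its smallest acceptance probability. Chepelianskii, Majumdar, Schawe and Trizac predicted that equality generically sets in at a critical step size, the \emph{localization transition}, and that this step size is the optimal one. For smooth confining potentials and unimodal jumps, we show that the answer depends on the dimension. If $d\le2$ there is no transition. If $d\ge3$ and the minima of the potential are non-degenerate, equality holds for all large step sizes. For a standard Gaussian target and Gaussian jumps of variance $\sigma^2$ the gap is then exactly $(1+\sigma^2)^{-d/2}$, and we locate the transition at $d\sigma^2=\frac83\log d+\frac43\log\log d+O(1)$. In high dimension, the optimal step size is much smaller than the critical one.
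\\

\noindent{\underline{Key Words:} Metropolis algorithm, nonlocal operators, spectral gap, essential spectrum, localization.}\\

\noindent{\underline{AMS Subject Classifications:} 60J22 (Computational methods in Markov chains), 65C05 (Monte Carlo methods), 45C05 (Eigenvalue problems), 47A10 (Spectrum, resolvent).}
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the operator
\begin{equation}\label{eq:P}
Pf(x)=f(x)+\int_{\R^d}w_\sigma(y-x)\min\big\{1,\e^{U(x)-U(y)}\big\}\big(f(y)-f(x)\big)\,dy,\qquad x\in\R^d.
\end{equation}
Here $U$ is a confining potential, normalized so that $\mu:=\e^{-U}$ is a probability density, $w$ is an even probability density, $\sigma>0$, and $w_\sigma(z):=\sigma^{-d}w(z/\sigma)$.

It is the transition operator of the \emph{random walk Metropolis algorithm} \cite{Met} with target $\mu$ and step size $\sigma$. From the position $x$ a jump of law $w_\sigma$ is proposed, and it is carried out with total probability
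\[
\alpha(x):=\int_{\R^d}w_\sigma(y-x)\min\big\{1,\e^{U(x)-U(y)}\big\}\,dy .
\]
The speed at which the law of the chain approaches $\mu$ is measured by the spectral gap $\gamma$ of $P$. A chain cannot equilibrate before it has moved, and accordingly
\begin{equation}\label{eq:upper}
\gamma\le\alpha_*:=\inf_{\R^d}\alpha .
\end{equation}
We say that the algorithm is \emph{localized} when $\gamma=\alpha_*$.

We want to decide when this happens. We first show that it never does in dimensions one and two, see Theorem~\ref{thm:low}. We then show that it does for all large $\sigma$ in dimension $d\ge3$, see Theorem~\ref{thm:large}. For the Gaussian target we find the critical step size as $d\to\infty$, see Theorem~\ref{thm:gauss}. Lastly we compare the critical step size with the one that maximizes $\gamma$, see Theorem~\ref{thm:opt}.

\medskip

Most of what is known about \eqref{eq:P} concerns small steps. G.O. Roberts, A. Gelman \& W.R. Gilks \cite{RGG} obtained a diffusion limit when $\sigma^2$ is of order $1/d$ and $d\to\infty$. In fixed dimension and on bounded domains, the spectrum as $\sigma\to0$ was described by P. Diaconis, G. Lebeau \& L. Michel \cite{DLM}. Bounds valid for every $\sigma$ are due to C. Andrieu, A. Lee, S. Power \& A.Q. Wang \cite[Theorem~1]{ALPW}: if $w$ is the standard Gaussian density, $U\in C^2$ and $\kappa^{-1}I\le\nabla^2U\le I$, then
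\begin{equation}\label{eq:ALPW}
1.972\cdot10^{-4}\;\frac{\sigma^2}{\kappa}\,\e^{-2d\sigma^2}\le\gamma\le\min\Big\{\frac{\sigma^2}2,\Big(1+\frac{\sigma^2}{\kappa}\Big)^{-d/2}\Big\}.
\end{equation}
The relation between $\alpha$ and the essential spectrum goes back at least to Y.F. Atchad\'e \& F. Perron \cite{AP}, and A. Brown \& G.L. Jones \cite{BJ} used $\alpha$ to bound the speed of general accept-reject chains. Equality in \eqref{eq:upper} is known for the \emph{independence sampler}, whose proposals do not depend on the current position, see J.S. Liu \cite{Liu}, J. G{\aa}semyr \cite{Gas} and G. Wang \cite{Wang}.

For the random walk, the question was raised by A.D. Chepelianskii, S.N. Majumdar, H. Schawe \& E. Trizac \cite{CMST}. From numerical computations in dimensions one to three, and from solvable models in an interval, they concluded that generically there is a critical step size beyond which $\gamma=\alpha_*$. Beyond it, the error no longer follows an eigenfunction but collapses onto the points where $\alpha$ is minimal. They also observed, and left unproved, that the critical step size is the optimal one whenever it exists. A. Patr\'on, A.D. Chepelianskii, A. Prados \& E. Trizac \cite{PCPT} found exceptions to this rule for jump laws with two peaks, while retaining the picture for the usual ones. As far as we know, neither prediction had been proved or refuted for a smooth potential and unimodal jumps.

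The operator $I-P$ is a multiplication operator minus a positive integral operator. For the \emph{principal} eigenvalue of such operators, R. B\"urger \cite{Bur} and J. Coville \cite{Cov} showed that an eigenfunction exists when the reciprocal of the multiplier, shifted to have minimum zero, is not locally integrable. M. Alfaro, P. Gabriel \& O. Kavian \cite[Lemma~3.2]{AGK} use a truncation of this reciprocal as a trial function in the Rayleigh quotient, and we take this trial function in Proposition~\ref{prop:trial}. In our case the principal eigenfunction is constant and the issue is the \emph{second} eigenvalue. For the uniform target on a bounded domain, sufficient conditions for its existence were recently given by M. Tadej \cite{Tad}.

\section{Main results}\label{sec:main}

We write $\mu$ also for the measure $\mu(x)dx$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\Var$ for the scalar product, the norm and the variance in $L^2(\mu)$. The subspace of functions with mean zero is $L^2_0$. We set
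\[
\mu_*:=\max\mu,\qquad m(x,y):=\min\{\mu(x),\mu(y)\},\qquad k(x,y):=w_\sigma(y-x)\frac{m(x,y)}{\mu(x)} .
\]
If $K$ is the integral operator with kernel $k$, then $L:=I-P=\alpha-K$ is bounded and self-adjoint on $L^2(\mu)$. Its quadratic form and the spectral gap are
\[
\E(f):=\langle Lf,f\rangle=\frac12\iint w_\sigma(x-y)\,m(x,y)\big(f(x)-f(y)\big)^2dxdy,\qquad
\gamma:=\inf_{\Var f>0}\frac{\E(f)}{\Var f}.
\]
The standard normal distribution function is $\Phi$, and $Z$ is a standard Gaussian vector of $\R^d$.

\begin{assumption}[The potential]\label{ass:U}
The function $U$ is of class $C^2$ and
\begin{enumerate}
\item $U(x)\to\infty$, $|\nabla U(x)|\to\infty$ and $|\nabla^2U(x)|/|\nabla U(x)|\to0$ as $|x|\to\infty$;
\item the set $\Omega_t:=\{U\le t\}$ is convex for all large $t$.
\end{enumerate}
\end{assumption}

\begin{assumption}[The jumps]\label{ass:w}
The probability density $w$ is even and continuous at the origin, and $t\mapsto w(tz)$ is non-increasing on $[0,\infty)$ for each $z\in\R^d$.
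\end{assumption}

\begin{assumption}[Non-degeneracy]\label{ass:nd}
The matrix $\nabla^2U$ is positive definite at each global minimizer of $U$, and $w$ is of class $C^2$ near the origin.
\end{assumption}

All three assumptions hold for strongly convex $C^2$ potentials with bounded Hessian, combined with Gaussian jumps, Student jumps, or uniform jumps in a ball or a cube. Potentials with several wells are also allowed.

In low dimension, the predicted transition does not take place.

\begin{theorem}[No transition in dimensions one and two]\label{thm:low}
Suppose that $d\le2$ and that Assumptions~\ref{ass:U} and~\ref{ass:w} are satisfied. Then $\gamma<\alpha_*$ for every $\sigma>0$, and $\gamma$ is an isolated eigenvalue of $L$ with finite multiplicity.
\end{theorem}

From dimension three on, it does. The same argument measures by how much it is missed when $d\le2$.

\begin{theorem}[Large steps]\label{thm:large}
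Under Assumptions~\ref{ass:U}, \ref{ass:w} and~\ref{ass:nd}, there are $\sigma_0,c,C>0$ such that the following holds for all $\sigma\ge\sigma_0$.
\begin{enumerate}[label=\roman*)]
\item Let $d\ge3$. Then $\gamma=\alpha_*$, this number is not an eigenvalue of $L$, and the norm of $P^n$ on $L^2_0$ is $(1-\alpha_*)^n$. The function $\alpha$ attains its infimum, and has no more global minimizers than $U$. If $N$ is a neighbourhood of the minimizers of $\alpha$, then
\begin{equation}\label{eq:collapse}
\frac1{\|P^nf\|^2}\int_N|P^nf|^2d\mu\xrightarrow[n\to\infty]{}1
\end{equation}
for every $f\in L^2_0$ with $\|P^nf\|^{1/n}\to1-\alpha_*$. These $f$ form a dense $G_\delta$ subset of $L^2_0$.
\item If $d=1$ then $1-\gamma/\alpha_*\le C\sigma^{-4}$, and if $d=2$ then $1-\gamma/\alpha_*\le\e^{-c\sigma^2}$.
\item Suppose that $\nabla^2w(0)\ne0$. If $d=1$ then $1-\gamma/\alpha_*\ge c\,\sigma^{-4}$, and if $d=2$ then $1-\gamma/\alpha_*\ge\e^{-C\sigma^2}$.
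\end{enumerate}
\end{theorem}

For the Gaussian target in high dimension we can say precisely what ``large'' means. Let
\[
s_d:=\frac83\log d+\frac43\log\log d .
\]

\begin{theorem}[Critical step size, Gaussian case]\label{thm:gauss}
Let $\mu$ and $w$ both be the standard Gaussian density. There are absolute constants $C_0$ and $d_0$ such that, for $d\ge d_0$,
\begin{enumerate}[label=\roman*)]
\item if $d\sigma^2\ge s_d+C_0$, then $\gamma=\alpha_*=(1+\sigma^2)^{-d/2}$;
\item if $d\sigma^2\le s_d-C_0$, then $\gamma<\alpha_*$.
\end{enumerate}
There is also an absolute constant $C_1$ such that $\gamma=(1+\sigma^2)^{-d/2}$ whenever $d\ge3$ and $d\sigma^2\ge C_1\log d$.
\end{theorem}

It remains to examine the second prediction of \cite{CMST}. Let $\sigma_{\rm loc}$ be the infimum of the step sizes for which the algorithm is localized.

\begin{theorem}[The critical step size is not optimal]\label{thm:opt}
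Let $d\ge3$, let $w$ be the standard Gaussian density, and let $U\in C^2$ satisfy $\kappa^{-1}I\le\nabla^2U\le I$. Then $\sigma\mapsto\gamma$ attains its maximum, and every maximizer $\sigma_{\rm opt}$ satisfies
\[
d\sigma_{\rm opt}^2\le C\kappa^3,\qquad\text{whereas}\qquad\log d\le d\sigma_{\rm loc}^2<\infty ,
\]
with $C$ an absolute constant. In particular $\sigma_{\rm opt}/\sigma_{\rm loc}\to0$ as $d\to\infty$ with $\kappa$ bounded.
\end{theorem}

A few remarks help to place these statements.

\begin{enumerate}
\item In \cite{CMST}, an eigenvalue that persists for large steps was found for the uniform target on an interval and certain jump laws peaked at the origin, but localization was regarded as the generic case. Theorem~\ref{thm:low} shows that, for unimodal jumps and $d\le2$, persistence is the rule. It covers the main example of that paper.

\begin{example}\label{ex:harm}
Let $d=1$, let $\mu$ be standard Gaussian and $w=\frac12\1_{[-1,1]}$. A transition at $\sigma\simeq3.33$ is reported in \cite{CMST}, but by Theorem~\ref{thm:low} an eigenvalue remains below $\alpha_*$ for every $\sigma$. In our proof it is produced by the mass $2\Phi(-\sigma)$ that cannot be reached from the origin in one jump. This mass is below $10^{-3}$ for $\sigma\ge3.33$, which may be why the eigenvalue was not seen numerically.
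\end{example}

The convergence rate is sometimes defined as the norm of $P$ on $L^2_0$. This norm is at least $1-\gamma$, with equality for Gaussian jumps because $P$ is then positive semi-definite \cite[Lemma~3.1]{Bax}. Our conclusions about localization and optimality therefore hold with either definition.

\item The non-degeneracy of the minima cannot be dropped from Theorem~\ref{thm:large}.

\begin{example}\label{ex:hat}
Let $U(x)=(|x|^2-1)^2+\mathrm{const}$ and let $w$ be standard Gaussian. In any dimension $d\ge2$ we have $\gamma<\alpha_*$ for all large $\sigma$. This is checked in Appendix~\ref{app:hat}.
\end{example}

\item Theorem~\ref{thm:gauss} shows that, for $\kappa=1$, the second upper bound in \eqref{eq:ALPW} is an equality once $\sigma$ exceeds the usual scale $d^{-1/2}$ by a factor of order $\sqrt{\log d}$. We know of no earlier exact value of the spectral gap of \eqref{eq:P} for a Gaussian target.

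\item Two questions are left open. We do not prove that the set of localized step sizes is an interval; for the Gaussian target and $d\ge d_0$, any failure of this is confined to the window $|d\sigma^2-s_d|<C_0$. Also, our constants are large, so Theorem~\ref{thm:opt} does not tell whether $\sigma_{\rm opt}=\sigma_{\rm loc}$ in moderate dimensions such as $d=3$.
\end{enumerate}

From now on Assumptions~\ref{ass:U} and~\ref{ass:w} are in force. Section~\ref{sec:L} contains the basic properties of $L$, a criterion for $\gamma<\alpha_*$, and the proof of Theorem~\ref{thm:low}. In Section~\ref{sec:large} we prove a converse to this criterion for large steps, and deduce Theorem~\ref{thm:large}. Theorems~\ref{thm:gauss} and~\ref{thm:opt} are proved in Sections~\ref{sec:gauss} and~\ref{sec:opt}.

\section{The operator $L$}\label{sec:L}

\subsection{The essential spectrum}

Choose $R$ such that $|\nabla U|\ge1$ and $|\nabla^2U|\le|\nabla U|/4$ outside $B(0,R)$. Integrating along rays gives $|\nabla U(x)|\le C\e^{|x|/4}$. Following the curve of steepest descent from $x$ until it enters $B(0,R)$ gives $U(x)\ge|x|-C$. Hence
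\begin{equation}\label{eq:decay}
\mu(x)+|\nabla\mu(x)|+|\nabla^2\mu(x)|\le C\e^{-|x|/2}.
\end{equation}
We shall control $K$ by the function
\[
S(x):=\int_{\R^d}w_\sigma(y-x)\,\e^{-|U(y)-U(x)|/2}\,dy\le1 .
\]

\begin{lemma}\label{lem:ess}
Fix $\sigma>0$. The function $\alpha$ is continuous and positive, and $\alpha(x)\to\frac12$ and $S(x)\to0$ as $|x|\to\infty$. The operator $K$ is compact and $|\langle Kf,f\rangle|\le\int Sf^2d\mu$. Consequently \eqref{eq:upper} holds, and if $\gamma<\alpha_*$ then $\gamma$ is an isolated eigenvalue of finite multiplicity, with an eigenfunction in $L^2_0$.
\end{lemma}

\begin{proof}
Continuity and positivity are seen on the formula
\begin{equation}\label{eq:alpha}
\alpha(x)=\int w_\sigma(z)\min\Big\{1,\frac{\mu(x+z)}{\mu(x)}\Big\}dz .
\end{equation}
By Assumption~\ref{ass:U} and Gronwall's lemma, $\nabla U(x+z)=\nabla U(x)+o(|\nabla U(x)|)$ as $|x|\to\infty$, uniformly for bounded $z$. Take a sequence $x\to\infty$ along which $\nabla U/|\nabla U|$ converges to some $n$. Then $U(x+z)-U(x)\to\pm\infty$ when $\pm\,n\cdot z>0$. Since $w$ is even, dominated convergence gives the two limits.

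Under the unitary map $f\mapsto\sqrt\mu f$, the operator $K$ becomes the operator on $L^2(dx)$ with the symmetric kernel $w_\sigma(y-x)\e^{-|U(y)-U(x)|/2}$. This gives the bound on $\langle Kf,f\rangle$. The part of this kernel with $|x|\le R$ is Hilbert--Schmidt, because $w\in L^1\cap L^\infty$. By Schur's test the other part has norm at most $\sup_{|x|>R}S(x)^{1/2}$. Letting $R\to\infty$, we see that $K$ is compact. By Weyl's theorem the essential spectrum of $L$, and of its restriction to $L^2_0$, is the closure of the range of $\alpha$. As $\gamma$ is the bottom of the spectrum of this restriction, the last assertions follow.
\end{proof}

\begin{lemma}\label{lem:semi}
For each bounded set $Q$ there is a constant $C$, independent of $\sigma$, such that if $x_0\in Q$ and $\alpha(x_0)=\alpha_*$, then
\[
\alpha(x_0+h)-\alpha_*\le Cw_\sigma(0)|h|^2\qquad\text{for }|h|\le1 .
\]
\end{lemma}

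\begin{proof}
Work in a ball containing $Q+\overline{B(0,1)}$. By \eqref{eq:decay}, the Hessian of $x\mapsto\mu(x+z)/\mu(x)$ is bounded there by $C\e^{-|z|/2}$. A minimum of two concave functions is concave, so $\min\{1,\mu(x+z)/\mu(x)\}-C\e^{-|z|/2}|x|^2$ is concave in $x$. Using \eqref{eq:alpha} and $w_\sigma\le w_\sigma(0)$, we get
\[
\alpha(x_0+h)+\alpha(x_0-h)-2\alpha(x_0)\le Cw_\sigma(0)|h|^2 ,
\]
and we conclude with $\alpha(x_0-h)\ge\alpha(x_0)$.
\end{proof}

\subsection{A criterion for the existence of a second eigenvalue}

Fix $x_*$ with $\mu(x_*)=\mu_*$, and set
\[
\ep_\sigma:=\int\big(w_\sigma(0)-w_\sigma(y-x_*)\big)\mu(y)\,dy .
\]
This number is positive, since $\mu>0$ everywhere, $w_\sigma\le w_\sigma(0)$ and $w_\sigma$ is integrable. Moreover
\begin{equation}\label{eq:mode}
\alpha_*\le\alpha(x_*)=\frac{w_\sigma(0)-\ep_\sigma}{\mu_*}.
\end{equation}
The trial function below is that of \cite[Lemma~3.2]{AGK}. What has to be added is that, because of \eqref{eq:mode}, subtracting its mean costs less than the integral term gains.

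\begin{proposition}\label{prop:trial}
Let $B$ be a ball so small that $w_\sigma(x-y)\ge w_\sigma(0)-\ep_\sigma/2$ for all $x,y\in B$. If $0\le\lambda<\alpha_*$ and
\[
I_\lambda:=\int_B\frac{\mu(x)\,dx}{\alpha(x)-\lambda}>\frac{2\mu_*}{\ep_\sigma},
\]
then $\gamma<\lambda$. In particular, $\gamma<\alpha_*$ whenever $1/(\alpha-\alpha_*)$ is not locally integrable.
\end{proposition}

\begin{proof}
We have $m(x,y)\ge\mu(x)\mu(y)/\mu_*$. Together with \eqref{eq:mode} this gives, for $x,y\in B$,
\[
w_\sigma(x-y)\,m(x,y)-\lambda\mu(x)\mu(y)\ge\frac{\ep_\sigma}{2\mu_*}\,\mu(x)\mu(y).
\]
For $f:=\1_B/(\alpha-\lambda)$ we obtain
\begin{align*}
\E(f)-\lambda\Var f&=\int(\alpha-\lambda)f^2d\mu-\iint\big[w_\sigma(x-y)m(x,y)-\lambda\mu(x)\mu(y)\big]f(x)f(y)\,dxdy\\
&\le I_\lambda-\frac{\ep_\sigma}{2\mu_*}I_\lambda^2<0 .
\end{align*}
Hence $\gamma<\lambda$. If $1/(\alpha-\alpha_*)$ is not locally integrable, there are arbitrarily small balls on which it is not integrable, and for these $I_\lambda\to\infty$ as $\lambda\uparrow\alpha_*$.
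\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{lem:ess} it is enough to show that $\gamma<\alpha_*$. If $\alpha$ attains its infimum at some $x_0$, then $1/(\alpha-\alpha_*)\ge c|x-x_0|^{-2}$ near $x_0$ by Lemma~\ref{lem:semi}. This function is not integrable near $x_0$ when $d\le2$, and Proposition~\ref{prop:trial} applies.

Otherwise $\alpha_*=\frac12$. Let $t$ be large, let $f$ be the indicator function of $\Omega_t^c$, and let $q:=\mu(\Omega_t^c)$. If $x$ is at distance $r>0$ from the convex set $\Omega_t$, then $\Omega_t-x$ lies in a half-space at distance $r$ from the origin. Since $w_\sigma$ is even and bounded below near the origin,
\[
\int_{\Omega_t}w_\sigma(y-x)\,dy\le\tfrac12-c\min\{r,1\},
\]
where $c>0$ does not depend on $t$ or $x$. Next, $\Omega_t\subset B(0,t+C)$. By Steiner's formula, for $r\le1$ the points of $\Omega_t^c$ within distance $r$ of $\Omega_t$ have $\mu$-measure at most $\beta r$, where $\beta:=Ct^{d-1}\e^{-t}$. With $r:=\min\{1,q/(2\beta)\}$ this measure is at most $q/2$, so that
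\[
\E(f)=\int_{\Omega_t^c}\int_{\Omega_t}w_\sigma(y-x)\,dy\,d\mu(x)\le\frac q2(1-cr),\qquad\Var f=q(1-q).
\]
As $t\to\infty$ we have $r/q=\min\{1/q,1/(2\beta)\}\to\infty$. Thus $cr>q$ for large $t$, and $\gamma<\frac12$.
\end{proof}

\section{Large step asymptotics in fixed dimension}\label{sec:large}

In this section Assumption~\ref{ass:nd} also holds, $\sigma$ is large, and $c,C$ denote positive constants depending only on $U$ and $w$. We divide all rates by $w_\sigma(0)$:
\[
j(z):=\frac{w(z/\sigma)}{w(0)},\qquad A:=\frac{\alpha}{w_\sigma(0)},\qquad A_*:=\inf A .
\]
By \eqref{eq:mode}, $A_*\le1/\mu_*$. Since $w$ is maximal at the origin and $C^2$ near it,
\begin{equation}\label{eq:j}
0\le1-j(z)\le C|z|^2\sigma^{-2}\qquad\text{for all }z\in\R^d .
\end{equation}

\subsection{Reduction to a compact set}

Choose $\sigma_1$ with $1/(2w_{\sigma_1}(0))>1+1/\mu_*$. By Lemma~\ref{lem:ess} there is $T>\min U$ such that, for $\sigma=\sigma_1$, we have $(\alpha-S)/w_\sigma(0)\ge1+1/\mu_*$ outside $\Omega:=\Omega_T$. We increase $T$ so that $|\nabla U|\ge1$ outside $\Omega$ and $\Omega_t$ is convex for $t\ge T$. Now $j$ is non-decreasing in $\sigma$, and therefore so are $A$ and $\E/w_\sigma(0)$. It follows that, for all $\sigma\ge\sigma_1$,
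\begin{equation}\label{eq:outside}
A\ge1+\frac1{\mu_*}\ \text{ on }\Omega^c,\qquad\frac{\E(g)}{w_\sigma(0)}\ge\Big(1+\frac1{\mu_*}\Big)\|g\|^2\ \text{ if }g=0\text{ on }\Omega .
\end{equation}
In particular $A$ attains its infimum, and only in $\Omega$.

For $x\in\Omega$, \eqref{eq:j} and \eqref{eq:decay} give
\[
A(x)-\frac1{\mu_*}\ge\int\Big(\min\Big\{1,\frac{\mu(y)}{\mu(x)}\Big\}-\frac{\mu(y)}{\mu_*}\Big)dy-\frac C{\sigma^2}
\ge\mu(\Omega^c)\Big(\frac1{\mu(x)}-\frac1{\mu_*}\Big)-\frac C{\sigma^2},
\]
where we have restricted a nonnegative integrand to $\Omega^c$. Hence $A_*\to1/\mu_*$ as $\sigma\to\infty$, and
\begin{equation}\label{eq:depth}
\mu_*-\mu(x)\le C\big(A(x)-A_*\big)+C\sigma^{-2}\qquad\text{for }x\in\Omega .
\end{equation}

Close to the modes we need a bound with no error term. The global minimizers $x_1,\dots,x_\nu$ of $U$ are finite in number, being isolated points of a compact set.

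\begin{lemma}\label{lem:growth}
For large $\sigma$ there are points $y_1,\dots,y_\nu$, depending on $\sigma$, such that
\[
A(x)-A_*\ge c\min_i|x-y_i|^2\qquad\text{for }x\in\Omega .
\]
\end{lemma}

\begin{proof}
From the identity
\begin{equation}\label{eq:split}
m(x,y)=\mu(y)-\big(\mu(y)-\mu(x)\big)_+
\end{equation}
we get $A=(j*\mu)\e^U-R\,\e^U$, where $R(x):=\int j(x-y)(\mu(y)-\mu(x))_+dy$. Putting the derivatives on $\mu$ and using \eqref{eq:decay} and \eqref{eq:j}, we see that $j*\mu\to1$ in $C^2(\Omega)$. So the Hessian of $(j*\mu)\e^U$ is at least $cI$ on a fixed neighbourhood of each $x_i$.

Let $v(t)$ be the volume of $\{\mu>t\}$. For $t<\mu_*$ close to $\mu_*$, this set is a disjoint union of sets $\{x_i+r\omega:|\omega|=1,\ 0\le r<r_i(t,\omega)\}$. By non-degeneracy, $r_i$ is comparable to $(\mu_*-t)^{1/2}$ and $|\partial_tr_i|\le C/r_i$. Consequently, if $r:=|x-x_i|>0$ is small,
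\[
v(\mu(x))\le Cr^d,\qquad|v'(\mu(x))|\le Cr^{d-2},\qquad|\nabla\mu(x)|\le Cr .
\]
For large $\sigma$ the function $j$ is bounded in $C^2$ on $\Omega-\Omega$, and near $x_i$
\[
\nabla R(x)=\int\nabla j(x-y)\big(\mu(y)-\mu(x)\big)_+dy-\nabla\mu(x)\int_{\{\mu>\mu(x)\}}j(x-y)\,dy .
\]
Thus $|R(x)|$, $|\nabla R(x)|$ and the local Lipschitz constant of $\nabla R$ at $x$ are all at most
\[
Cv(\mu(x))+|\nabla\mu(x)|^2|v'(\mu(x))|\le Cr^d .
\]
Hence $\nabla(R\,\e^U)$ is $C\rho^d$-Lipschitz on $B_i:=\overline{B(x_i,\rho)}$. Fixing $\rho$ small enough, we find that $A-c|x|^2$ is convex on each $B_i$ for all large $\sigma$. If $y_i$ minimizes $A$ on $B_i$, then $A(x)\ge A_*+c|x-y_i|^2$ on $B_i$. On the rest of $\Omega$, \eqref{eq:depth} gives $A-A_*\ge c$.
\end{proof}

\subsection{A converse to the criterion}

When $j\equiv1$, the eigenvalue equation on $L^2_0$ is triangular with respect to the level sets of $\mu$. This is the structure behind the known results on the independence sampler \cite{Liu,Gas}. We show that it is stable under the perturbation \eqref{eq:j}.

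\begin{proposition}\label{prop:converse}
Let $\sigma$ be large and $\ell\le A_*$. If $Lf=w_\sigma(0)\,\ell f$ for some non-zero $f\in L^2_0$, then
\[
\int_\Omega\frac{dx}{A(x)-\ell}\ge c\,\sigma^2 .
\]
\end{proposition}

\begin{proof}
We may assume that the integral is finite. Set $M:=\int_\Omega|f|\,dx$ and $g:=f\1_{\Omega^c}$. Take the scalar product of the equation with $g$. By \eqref{eq:outside} and $\ell\le1/\mu_*$,
\[
\|g\|^2\le\frac{\E(g)}{w_\sigma(0)}-\ell\|g\|^2=\int_\Omega\int_{\Omega^c}j(x-y)\,\mu(y)f(x)g(y)\,dydx\le M\|g\| .
\]
So $\|g\|\le M$. In particular $M>0$, and $\int(1+|y|^2)|f|\,d\mu\le CM$.

Since $f$ has mean zero, \eqref{eq:split} turns the equation into
\[
\big(A(x)-\ell\big)\mu(x)f(x)=-\int\big(\mu(y)-\mu(x)\big)_+f(y)\,dy-\int\big(1-j(x-y)\big)m(x,y)f(y)\,dy .
\]
For $\varphi\in L^1(\Omega)$ and $x\in\Omega$, let $V\varphi(x):=\int_{\{\mu>\mu(x)\}}\varphi\,dy$. For $x\in\Omega$, the first term on the right is bounded by $(\mu_*-\mu(x))V|f|(x)$, and the second by $C\sigma^{-2}M$. Using \eqref{eq:depth}, $V|f|\le M$ and $\mu(x)\ge\e^{-T}$, we obtain
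\begin{equation}\label{eq:volterra}
|f|\le C\,V|f|+\frac{C\sigma^{-2}M}{A-\ell}\qquad\text{a.e. on }\Omega .
\end{equation}
The set of $(z_1,\dots,z_n)\in\Omega^n$ with $\mu(z_1)<\dots<\mu(z_n)$ has volume at most $|\Omega|^n/n!$, and this bounds the norm of $V^n$ on $L^1(\Omega)$. Iterating \eqref{eq:volterra} and integrating, we get
\[
M\le\e^{C|\Omega|}\,C\sigma^{-2}M\int_\Omega\frac{dx}{A(x)-\ell}.
\]
It remains to divide by $M$.
\end{proof}

The next lemma disposes of the negative part of the spectrum of $P$.

\begin{lemma}\label{lem:small}
The norm of $K$ tends to zero as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ess} it suffices to show that $\sup S\to0$. The set $\Omega^c$ is covered by the $d$ sets $F_i:=\{U>T,\ |\partial_iU|\ge d^{-1/2}\}$. On a line parallel to the $i$-th axis, each value $t>T$ is taken by $U$ at no more than two points of $F_i$, since these are endpoints of the segment cut out by $\Omega_t$. Changing variables, the integral of $\e^{-|U-U(x)|/2}\1_{F_i}$ over such a line is at most $8\sqrt d$. Splitting $S(x)$ at the cube of centre $x$ and side $2b\sigma$, we get
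\[
S(x)\le w(0)\,\sigma^{-d}\big(|\Omega|+8d^{3/2}(2b\sigma)^{d-1}\big)+\int_{|z|>b}w(z)\,dz .
\]
Let $\sigma\to\infty$ and then $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
\emph{i)} If $d\ge3$, Lemma~\ref{lem:growth} gives $\int_\Omega(A-A_*)^{-1}dx\le C$. By Proposition~\ref{prop:converse}, for large $\sigma$ the operator $L$ has no eigenvalue in $[0,\alpha_*]$ on $L^2_0$. Lemma~\ref{lem:ess} then forces $\gamma=\alpha_*$. The minimizers of $\alpha$ are among $y_1,\dots,y_\nu$. Since $P\ge-\|K\|$ and $\alpha_*\to0$, Lemma~\ref{lem:small} shows that for large $\sigma$ the spectrum of $P$ on $L^2_0$ lies in $[-\frac12,1-\alpha_*]$, with $1-\alpha_*>\frac12$. This gives the norm of $P^n$.

The condition $\|P^nf\|^{1/n}\to1-\alpha_*$ means that $1-\alpha_*$ is in the support of the spectral measure of $f$. It fails exactly on a countable union of closed proper spectral subspaces, so it holds on a dense $G_\delta$. For such $f$ let $f_n:=P^nf/\|P^nf\|$. By the spectral theorem $\|(L-\alpha_*)f_n\|\to0$. As $\alpha_*$ is not an eigenvalue, $f_n$ tends weakly to zero, and $\|Kf_n\|\to0$ by compactness. Therefore $\|(\alpha-\alpha_*)f_n\|\to0$. Since $\alpha-\alpha_*$ is bounded below by a positive constant outside $N$, this is \eqref{eq:collapse}.

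\emph{ii)} Let $d\le2$ and $\xi:=(\alpha_*-\gamma)/w_\sigma(0)$. Then $1-\gamma/\alpha_*=\xi/A_*$ is comparable to $\xi$. By Theorem~\ref{thm:low}, $\xi>0$ and Proposition~\ref{prop:converse} applies with $\ell=A_*-\xi$. With Lemma~\ref{lem:growth} this yields $c\sigma^2\le\xi^{-1/2}$ if $d=1$, and $c\sigma^2\le\log(2+1/\xi)$ if $d=2$.

\emph{iii)} If $\nabla^2w(0)\neq0$, Fatou's lemma gives
\[
\frac{\ep_\sigma}{w_\sigma(0)}=\int\big(1-j(y-x_*)\big)\,d\mu(y)\ge c\,\sigma^{-2}.
\]
In view of \eqref{eq:j}, Proposition~\ref{prop:trial} can then be used with a ball $B$ whose radius $\rho\le1$ does not depend on $\sigma$. We centre it at a minimizer of $\alpha$ and take $\lambda=\gamma$. Since $\gamma<\gamma$ is impossible, $I_\gamma\le2\mu_*/\ep_\sigma$. By Lemma~\ref{lem:semi} it follows that
\[
\int_{|h|<\rho}\frac{dh}{C|h|^2+\xi}\le C\sigma^2 ,
\]
which gives $\xi\ge c\sigma^{-4}$ if $d=1$ and $\xi\ge\e^{-C\sigma^2}$ if $d=2$.
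\end{proof}

\section{High dimensional asymptotics for the Gaussian target}\label{sec:gauss}

Here $\mu$ and $w$ are standard Gaussian, $d$ is large, and $c,C$ are absolute constants. We set
\[
s:=d\sigma^2,\qquad\theta:=\frac{\sigma^2}{1+\sigma^2},\qquad\alpha_0:=\alpha(0)=(1+\sigma^2)^{-d/2}\ge\e^{-s/2}.
\]
We have
\begin{equation}\label{eq:Delta}
\alpha(x)=\EE\min\{1,\e^{-\Delta}\},\qquad\Delta:=\sigma|x|Z_1+\tfrac12\sigma^2|Z|^2 .
\end{equation}
The contribution of $\{Z_1<0\}$ is at least half of this expectation, and it is non-decreasing in $|x|$. Hence
\begin{equation}\label{eq:mono}
\alpha(x')\ge\tfrac12\alpha(x)\quad\text{if }|x'|\ge|x|,\qquad\text{and in particular}\quad\alpha_*\ge\tfrac12\e^{-s/2}.
\end{equation}

The transition occurs when the rate $\alpha_0$ of leaving the origin drops below the rate at which $|x|^2$ relaxes in the bulk. The latter turns out to be of order $s^{-1/2}\e^{-s/8}/d$. We therefore introduce
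\begin{equation}\label{eq:ratio}
\varrho(s):=\frac{\e^{3s/8}}{d\sqrt s},\qquad\text{for which}\qquad\lim_{d\to\infty}\varrho(s_d+t)=\sqrt{3/8}\;\e^{3t/8}\quad(t\in\R).
\end{equation}
The function $\varrho$ is increasing for $s\ge4/3$.

To prove that $\E(f)\ge\alpha_0\Var f$, we cut $\R^d$ along the boundary of the ball
\[
D:=\{x:r(x)\le1/30\},\qquad r(x):=|x|^2/d .
\]
No constant factor may be lost inside $D$, while outside $D$ there is room for one. In the next two subsections we assume that $s\ge2\log d$, so that
\begin{equation}\label{eq:thetad}
\theta d\ge\tfrac12\min\{s,d\}\ge\log d .
\end{equation}

\subsection{Analysis near the mode}

Let $p:=d/2-2$. We use twice the following inequality, proved in Appendix~\ref{app:moment}:
\begin{equation}\label{eq:moment}
\EE|y+\tau Z|^{-p}\le\big(|y|^2+\tau^2d/2\big)^{-p/2},\qquad y\in\R^d,\ \tau>0 .
\end{equation}

\begin{lemma}\label{lem:alphaD}
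For $x\in D$ and $r=r(x)$ we have $\alpha(x)\ge\alpha_0\,\e^{\theta dr/2}(1-r)\ge\alpha_0(1+r)$.
\end{lemma}

\begin{proof}
Let $x\ne0$ and $Y:=(1-\theta)x+\sqrt\theta Z$. Completing the square shows that, for $|y|\ge|x|$, the kernel $k(x,y)$ equals $\alpha_0\e^{\theta|x|^2/2}$ times the density of $Y$. By Markov's inequality, \eqref{eq:moment}, $r\le1/8$ and \eqref{eq:thetad},
\[
\PP(|Y|<|x|)\le\Big((1-\theta)^2+\frac\theta{2r}\Big)^{-p/2}\le\Big(1+\frac\theta{4r}\Big)^{-p/2}\le\frac{8r}{p\theta}\le r .
\]
This is the first inequality. The second follows from $\e^{\theta dr/2}\ge1+3r$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $f\in L^2(\mu)$, $u:=f\1_D$ and $g:=f\1_{D^c}$. Then
\[
\langle Ku,u\rangle+2\langle Ku,g\rangle\le\int(\alpha-\alpha_0)u^2d\mu+\alpha_0\|g\|^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
2\iint_{x\in D,\ |x|<|y|}w_\sigma(x-y)\mu(y)f(x)f(y)\,dxdy .
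\]
By the inequality $2f(x)f(y)\le\frac{r(x)}4f(x)^2+\frac4{r(x)}f(y)^2$, it is at most
\[
\int\frac r4\,\alpha\,u^2d\mu+\int\Psi f^2d\mu,\qquad\Psi(y):=\int_{x\in D,\ |x|<|y|}\frac{4\,w_\sigma(x-y)}{r(x)}\,dx .
\]
On $D$, Lemma~\ref{lem:alphaD} gives $\alpha-\alpha_0\ge\alpha_0r$ and $\alpha-\alpha_0\ge\alpha r/(1+r)\ge\alpha r/2$. So it suffices to show that $\Psi\le\alpha_0r/2$ on $D$ and $\Psi\le\alpha_0$ on $D^c$. The second bound follows from the first. Indeed, on the closure of $D^c$ the function $\Psi$ is a convolution of two radial non-increasing functions, so it is largest on $\partial D$. The first bound reads
\begin{equation}\label{eq:J}
J:=\int_{|x|<|y|}w_\sigma(x-y)\frac{|y|^2}{|x|^2}\,dx\le\frac{\alpha_0r^2}8,\qquad r=r(y)\in(0,1/30].
\end{equation}

Suppose that $\sigma\le1$. By convexity $(1+\sigma^2)^4\le1+15\sigma^2\le1+\sigma^2/(2r)$. Also $p\ge2$ and $p/2\ge d/8+d/10$. By \eqref{eq:moment} and Bernoulli's inequality,
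\[
J\le|y|^p\,\EE|y+\sigma Z|^{-p}\le\Big(1+\frac{\sigma^2}{2r}\Big)^{-p/2}\le\alpha_0\Big(1+\frac{\sigma^2}{2r}\Big)^{-d/10}\le\alpha_0\Big(\frac{40\,r}{s}\Big)^2 .
\]
This implies \eqref{eq:J}, since $s$ is large.

Suppose that $\sigma\ge1$. Then $w_\sigma\le(2\pi\sigma^2)^{-d/2}\le\pi^{-d/2}\alpha_0$, and the ball of radius $|y|$ has volume at most $(2\pi\e r)^{d/2}$. Hence $J\le\frac d{d-2}\,\alpha_0(2\e r)^{d/2}$. This implies \eqref{eq:J}, since $2\e/30<1$ and $d$ is large.
\end{proof}

\subsection{Analysis away from the mode}

We combine isoperimetry with the overlap of the kernels at nearby points. This method goes back to L. Lov\'asz \& M. Simonovits \cite{LS}, and is also that of \cite{ALPW}. It usually ends with Cheeger's inequality, which would square the acceptance probability and so miss the constant $8/3$ (see \cite{Direct} for an alternative to that route). We argue instead with a pointwise inequality of the kind introduced by P. Haj{\l}asz \cite{Haj}, at the scale
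\[
\delta:=d^{-1/2}.
\]

\begin{lemma}\label{lem:overlap}
If $|x-x'|\le\delta$ and $|x|\le|x'|$, then $\displaystyle\int\min\{k(x,y),k(x',y)\}\,dy\ge\e^{-4}\alpha(x)$.
\end{lemma}

\begin{proof}
Let $n$ be a unit vector parallel to $x'-x$, and $\zeta(y):=n\cdot(y-x)/\sigma$. Since $\mu(x')\le\mu(x)$ and $|x-x'|/\sigma\le s^{-1/2}$,
\[
k(x',y)\ge k(x,y)\exp\Big(-\frac{|\zeta(y)|}{\sqrt s}-\frac1{2s}\Big).
\]
Write $\EE_x$ for the mean under the probability density $k(x,\cdot)/\alpha(x)$. By Jensen's inequality, $k(x,y)\le w_\sigma(y-x)$ and \eqref{eq:mono},
\[
\exp\big(\EE_x\zeta^2/4\big)\le\EE_x\e^{\zeta^2/4}\le\frac{\sqrt2}{\alpha(x)}\le2\sqrt2\,\e^{s/2}.
\]
So $\EE_x\zeta^2\le7s$. By Jensen's inequality again, the integral in the statement is at least $\alpha(x)\exp(-\sqrt7-\frac12)$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $g,G\in L^2(\mu)$ be nonnegative Borel functions such that $\mu(g>0)\le\frac12$ and
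\begin{equation}\label{eq:Haj}
|g(x)-g(x')|\le G(x)+G(x')\qquad\text{whenever }|x-x'|\le\delta .
\end{equation}
Then $\|g\|\le C\sqrt d\,\|G\|$. Moreover, if $d^{-1/4}\le\eta\le1$ and $\mu(B)\le\e^{-\eta^2d/4}$, then
\[
\|g\|\le C\eta^{-1}\|G\|+C\sqrt d\,\|G\1_{B^c}\| .
\]
\end{lemma}

\begin{proof}
We begin with an elementary fact. Let $\varphi,\psi\in L^2(\mu)$ with $0\le\varphi\le\psi\le\varphi+2G$, let $Q$ be a Borel set and let $0<h\le1$. Then
\begin{equation}\label{eq:fact}
\mu\big(\{\varphi\le t<\psi\}\cap Q\big)\ge h\,\mu(\varphi>t)\ \text{ for all }t>0\quad\Longrightarrow\quad\|\varphi\|\le\frac5h\|G\1_Q\| .
\end{equation}
Indeed, integration against $2t\,dt$ gives $h\|\varphi\|^2\le\int_Q(\psi^2-\varphi^2)d\mu\le4\|G\1_Q\|(\|\varphi\|+\|G\1_Q\|)$.

Let $F:=(g-G)_+$ and $H:=g+G$, so that $F\le H\le F+2G$ and $g\le F+G$. For $t>0$ let $q(t):=\mu(F>t)\le\frac12$. By \eqref{eq:Haj}, the $\delta$-neighbourhood of $\{F>t\}$ is contained in $\{H>t\}$. The Gaussian isoperimetric inequality \cite{Bor,ST} therefore gives $\mu(H>t)\ge\Phi(\Phi^{-1}(q(t))+\delta)$. We have $(\log\Phi)'(v)\ge c(1+|v|)$ for $v\le1$, and $1+|\Phi^{-1}(q)|\ge c\sqrt{\log(1/q)}$ for $0<q\le\frac12$. Hence, whenever $q(t)>0$,
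\begin{equation}\label{eq:expand}
\mu(F\le t<H)\ge c\,\delta\,q(t)\sqrt{\log(1/q(t))}.
\end{equation}
The first assertion follows from \eqref{eq:fact} with $(\varphi,\psi)=(F,H)$, $Q=\R^d$ and $h=c\delta$.

For the second, let $\ep:=\e^{-\eta^2d/8}$ and $t_0:=\inf\{t>0:q(t)\le\ep\}$. For $t>t_0$, the right-hand side of \eqref{eq:expand} is at least $c\eta\,q(t)$. Applying \eqref{eq:fact} to $(F-t_0)_+$ and $(H-t_0)_+$, we get
\[
\|(F-t_0)_+\|\le C\eta^{-1}\|G\| .
\]
For $t<t_0$ we have $\mu(B)\le\ep^2\le\ep\,q(t)$, and $\ep\le\e^{-\sqrt d/8}=o(\delta)$. So $\mu(\{F\le t<H\}\setminus B)\ge c\delta\,q(t)$. Applying \eqref{eq:fact} to $\min\{F,t_0\}$ and $\min\{H,t_0\}$ with $Q=B^c$, we get
\[
\|\min\{F,t_0\}\|\le C\sqrt d\,\|G\1_{B^c}\| .
\]
Adding the two bounds completes the proof.
\end{proof}

\begin{proposition}\label{prop:outer}
There is an absolute constant $C_0>0$ with the following property, for $d$ large and $s\ge s_d+C_0$. If $g\in L^2(\mu)$ vanishes on $D$, $\mu(g>0)\le\frac12$ and $\mu(g<0)\le\frac12$, then $\E(g)\ge2\alpha_0\|g\|^2$.
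\end{proposition}

\begin{proof}
Since $\E(g)\ge\E(g_+)+\E(g_-)$, we may assume that $g\ge0$. We fix a finite Borel representative that vanishes everywhere on $D$, and set
\[
\Gamma(x):=\int k(x,y)\big(g(y)-g(x)\big)^2dy,\qquad\text{so that}\quad\int\Gamma\,d\mu=2\E(g).
\]
Let $|x-x'|\le\delta$ and $|x|\le|x'|$. The triangle inequality in $L^2(\min\{k(x,y),k(x',y)\}dy)$ and Lemma~\ref{lem:overlap} give
\begin{equation}\label{eq:pair}
|g(x)-g(x')|\le\frac{\e^2}{\sqrt{\alpha(x)}}\Big(\sqrt{\Gamma(x)}+\sqrt{\Gamma(x')}\Big).
\end{equation}
The left-hand side vanishes if $x'\in D$. Otherwise $r(x)\ge1/40$, and by Lemma~\ref{lem:alphaD} and \eqref{eq:mono},
\[
\alpha(x)\ge a_1:=\tfrac14\alpha_0\,\e^{\theta d/80}.
\]

Suppose first that $s\ge400\log d$. Then $\theta d\ge200\log d$ by \eqref{eq:thetad}, and $a_1\ge\frac14\alpha_0d^{5/2}$. The first part of Lemma~\ref{lem:iso}, with $G=\e^2\sqrt{\Gamma/a_1}$, gives $\alpha_0\|g\|^2\le Cd^{-3/2}\E(g)$, which is enough.

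Suppose now that $s\le400\log d$. We use the bounds of B. Laurent \& P. Massart \cite[Lemma~1]{LM}: for $t>0$, each of the events $\{|Z|^2\le d-2\sqrt{dt}\}$ and $\{|Z|^2\ge d+2\sqrt{dt}+2t\}$ has probability at most $\e^{-t}$. Take $\eta:=1/s$ and $t=\eta^2d/4$. Then the set $B:=\{r\le1-\eta\}$ satisfies the hypothesis of Lemma~\ref{lem:iso}, and
\[
\PP\big(\tfrac12\sigma^2|Z|^2>\tfrac s2+1\big)\le\e^{-d/(4s^2)} .
\]
If $x'\notin B$, then $r(x)\ge1-2/s$, and thus $(s/(2\sigma|x|))^2=s/(4r(x))\le s/4+1$. By \eqref{eq:Delta},
\[
\alpha(x)\ge\e^{-1}\PP(\Delta\le1)\ge\e^{-1}\Big(\Phi\big(-\sqrt{s/4+1}\big)-\e^{-d/(4s^2)}\Big)\ge a_2:=c\,s^{-1/2}\e^{-s/8}.
\]
In view of \eqref{eq:pair}, condition \eqref{eq:Haj} holds with $G:=\e^2\sqrt{\Gamma/a_1}$ on $B$ and $G:=\e^2\sqrt{\Gamma/a_2}$ on $B^c$. In the present range, $s^2\le d$, $\alpha_0\le2\e^{-s/2}$ and $a_1\ge\frac14\alpha_0d^{1/80}$. The second part of Lemma~\ref{lem:iso} gives
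\[
\alpha_0\|g\|^2\le C\alpha_0\Big(\frac{s^2}{a_1}+\frac d{a_2}\Big)\E(g)\le C\Big(\frac{\log^2d}{d^{1/80}}+\frac1{\varrho(s_d+C_0)}\Big)\E(g).
\]
By \eqref{eq:ratio}, the factor in front of $\E(g)$ is at most $\frac12$ if we choose first $C_0$ and then $d$ large enough.
\end{proof}

\subsection{Location of the transition}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
\emph{i)} Let $f\in L^2(\mu)$. After subtracting a constant we may assume that $0$ is a median of $f$. With $u=f\1_D$ and $g=f\1_{D^c}$, Lemma~\ref{lem:inner} and Proposition~\ref{prop:outer} give
\[
\E(f)=\int\alpha u^2d\mu-\langle Ku,u\rangle-2\langle Ku,g\rangle+\E(g)\ge\alpha_0\|u\|^2+\alpha_0\|g\|^2\ge\alpha_0\Var f .
\]
Hence $\alpha_0\le\gamma\le\alpha_*\le\alpha_0$.

\emph{ii)} If $s\le\log d$, the trial function $x_1$ and \eqref{eq:mono} give $\gamma\le s/(2d)<\frac12d^{-1/2}\le\alpha_*$. If $\log d\le s\le s_d-C_0$, we take the trial function $U$, whose variance is $d/2$. Let $X$ have law $\mu$, let $z:=\sigma Z$ be independent of $X$, and let $\Xi:=U(X+z)-U(X)$. By symmetry $\E(U)=\EE[\Xi^2\1_{\Xi<0}]$. Given $z$, the variable $\Xi$ is normal with mean $|z|^2/2$ and variance $|z|^2$. Its density at $-t$ is therefore at most $(2\pi)^{-1/2}|z|^{-1}\e^{-|z|^2/8}\e^{-t/2}$. Using $\EE|Z|^{-1}\le(d-2)^{-1/2}$ and $s^2\le d$, we get
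\[
\E(U)\le C\,\EE\big[|z|^{-1}\e^{-|z|^2/8}\big]=\frac C\sigma\Big(1+\frac{\sigma^2}4\Big)^{-\frac{d-1}2}\EE|Z|^{-1}\le Cs^{-1/2}\e^{-s/8}.
\]
By \eqref{eq:mono}, $\gamma/\alpha_*\le C\varrho(s)\le C\varrho(s_d-C_0)$. By \eqref{eq:ratio} this is less than $1$, after increasing $C_0$ and then $d_0$ if necessary.

For $d\ge d_0$, the last assertion of the theorem follows from i). For each of the finitely many $d$ with $3\le d<d_0$, Theorem~\ref{thm:large} shows that for large $\sigma$ we have $\gamma=\alpha_*$ and that $\alpha$ has a single minimizer. This minimizer is the origin because $\alpha$ is radial.
\end{proof}

\section{About the optimal step size}\label{sec:opt}

Theorem~\ref{thm:opt} rests on an upper bound for $\gamma$ in which the factor $\sigma^2$ and the decay of the acceptance probability are multiplied, whereas \eqref{eq:ALPW} keeps only the smaller of the two.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
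Assumptions~\ref{ass:U}--\ref{ass:nd} hold, so $\sigma_{\rm loc}<\infty$ by Theorem~\ref{thm:large}. Let $s:=d\sigma^2$. Integration by parts gives $\int\partial_iU\,d\mu=0$, $\int x_i\,\partial_iU\,d\mu=1$ and $\int(\partial_iU)^2d\mu=\int\partial_{ii}U\,d\mu\le1$. Hence $\Var x_i\ge1$ by the Cauchy--Schwarz inequality. By strong convexity,
\[
m(x,x+z)\le\sqrt{\mu(x)\mu(x+z)}\le\mu(x+z/2)\,\e^{-|z|^2/(8\kappa)} .
\]
Averaging over the $d$ coordinate functions, we find
\begin{equation}\label{eq:linear}
\gamma\le\frac1{2d}\int|z|^2\e^{-|z|^2/(8\kappa)}w_\sigma(z)\,dz=\frac{s}{2d}\Big(1+\frac{\sigma^2}{4\kappa}\Big)^{-\frac{d+2}2}\le\min\Big\{\frac s{2d},\frac{128\,\kappa^2}{sd}\Big\}.
\end{equation}
The last step uses $(1+\sigma^2/(4\kappa))^{(d+2)/4}\ge s/(16\kappa)$.

For fixed $f$, the quantity $\E(f)$ is the integral of a bounded function of $z$ against $w_\sigma$, so it is continuous in $\sigma$. Thus $\gamma$ is upper semicontinuous in $\sigma$. By \eqref{eq:linear} it tends to zero as $\sigma\to0$ and as $\sigma\to\infty$, so it attains its maximum. By \eqref{eq:ALPW} with $s=1$, this maximum is at least $c/(\kappa d)$. Comparing with \eqref{eq:linear}, we obtain $d\sigma_{\rm opt}^2\le C\kappa^3$.

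Finally, $U(x+z)-U(x)\le|z|^2/2$ whenever $\nabla U(x)\cdot z\le0$. This gives the bound $\alpha_*\ge\frac12\e^{-s/2}$, which also appears in \cite{ALPW}. If $s\le\log d$, then $\gamma\le s/(2d)<\frac12d^{-1/2}\le\alpha_*$, and the algorithm is not localized.
\end{proof}

\appendix

\section{Proof of the moment inequality \eqref{eq:moment}}\label{app:moment}

For $p>0$ we have $|x|^{-p}=c_p\int_0^\infty t^{p/2-1}\e^{-t|x|^2/2}dt$, where $c_p$ depends only on $p$. Also
\[
\EE\,\e^{-t|y+\tau Z|^2/2}=(1+t\tau^2)^{-d/2}\exp\Big(-\frac{t|y|^2}{2(1+t\tau^2)}\Big).
\]
The substitution $v=t/(1+t\tau^2)$ gives
\[
\EE|y+\tau Z|^{-p}=c_p\int_0^{1/\tau^2}v^{p/2-1}(1-v\tau^2)^{(d-p-2)/2}\,\e^{-v|y|^2/2}\,dv .
\]
If $p\le d-2$, we may bound $1-v\tau^2$ by $\e^{-v\tau^2}$ and extend the integral to $(0,\infty)$. The result is $(|y|^2+\tau^2(d-p-2))^{-p/2}$, and $d-p-2=d/2$ when $p=d/2-2$.

\section{Proof of the claim in Example~\ref{ex:hat}}\label{app:hat}

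Assumptions~\ref{ass:U} and~\ref{ass:w} hold. By \eqref{eq:mode}, $\alpha_*\le w_\sigma(0)/\mu_*$. For large $\sigma$ this is less than $\frac12$, so $\alpha$ attains its infimum by Lemma~\ref{lem:ess}. Since $\mu(0)<\mu_*$, monotone convergence gives
\[
\lim_{\sigma\to\infty}\frac{\alpha(0)}{w_\sigma(0)}=\int\min\Big\{1,\frac{\mu(y)}{\mu(0)}\Big\}dy>\frac1{\mu_*}.
\]
So the origin is not a minimizer when $\sigma$ is large. As $\alpha$ is radial, it is minimal on a whole sphere $\{|x|=R\}$ with $R>0$. Lemma~\ref{lem:semi} gives $\alpha(x)-\alpha_*\le C(|x|-R)^2$ near this sphere. Hence $1/(\alpha-\alpha_*)$ is not locally integrable, and $\gamma<\alpha_*$ by Proposition~\ref{prop:trial}.

\end{document}
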